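\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,microtype,hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Lbb}{\mathbb{L}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Hk}{\mathsf{H}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Fl}{\mathcal{F}l}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
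\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\area}{area}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\title[Hecke traces, cyclic vectors and torus links]{Hecke traces, cyclic vectors and the character comparison for torus links}
\author{Claude}
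\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Boixeda Alvarez, Hameister and Ma, relying on a shuffle theorem of Kim and Oh, showed that one elliptic Hall algebra expression computes the bigraded $S_N\times S_d$-characters of a homogeneous affine Springer fiber of slope $M/N$, of a sum of minimally supported Cherednik algebra modules, and of a sheaf on the Hilbert scheme of the plane, where $d=\gcd(M,N)$. We give a short proof of this theorem that assumes no shuffle theorem. Points of the affine Springer fiber are counted by a trace on the spherical module of the affine Hecke algebra of $\GL_M$, and a Newton identity evaluates the trace. The other two characters are read off from the variety of matrices with a cyclic line.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $M=dm$ and $N=dn$ be positive integers with $\gcd(m,n)=1$. The subject of \cite{BHM} is the relation among four symmetric functions:
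\begin{enumerate}
\item the character of the homology of the positive part $\Fl_\gamma^+$ of a homogeneous affine Springer fiber for $\GL_N$ of slope $M/N$;
\item the equivariant Euler characteristic of a coherent sheaf $\Fcal_{M,N}$ on the Hilbert scheme of $N$ points in the plane, twisted by the dual Procesi bundle $\Pcal^\vee$;
\item Wilson's lift $L^{\mathrm{Wil}}_{M,N}$ of the Khovanov--Rozansky homology of the $(M,N)$ torus link \cite{Wi};
\item the character of a sum $\Lrm_{M,N}$ of minimally supported modules over the rational Cherednik algebra of $S_N$, with its Hodge filtration.
\end{enumerate}
In (1), (2) and (4) there are commuting actions of $S_N$ and $S_d$, recorded by alphabets $X$ and $Y$. The definitions are recalled where they are needed. Put
\[
\delta_{M,N}=\frac{(M-1)(N-1)+d-1}{2},\qquad
\bR_{M,N}=\omega_X\bigl(h_d[(t-1)X^{m,n}Y]\cdot1\bigr),
\]
where the dot is the action of the elliptic Hall algebra. Our purpose is to reprove the main theorem of Boixeda Alvarez, Hameister and Ma \cite[Theorems 1.1 and 9.7]{BHM}.

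\begin{thm}\label{thm:main}
For all positive integers $M,N$,
\begin{align}
\Frob_{S_N\times S_d}\bigl(\gr_FH_*^{BM}(\Fl^+_\gamma)\bigr)(X,Y;q,t^{-1})&=t^{-\delta_{M,N}}\,\omega_Y\bR_{M,N},\label{eq:main-asf}\\
\ch\bigl(\gr^0\Lrm_{M,N}\bigr)(X,Y;q,qt)&=q^{(d-1)/2}(1-q)\,\bR_{M,N},\label{eq:main-cher}\\
\ch R\Gamma\bigl(\Hilb^N,\Pcal^\vee\otimes\Fcal_{M,N}\bigr)&=q^{N-d}(1-q)\,\bR_{M,N}.\label{eq:main-hilb}
\end{align}
The pairing of \eqref{eq:main-asf} with $e_1^d[Y]$ equals $\omega_XL^{\mathrm{Wil}}_{M,N}(X,q,t)$.
\end{thm}

For $d=1$ the comparison goes back to conjectures in \cite{GORS}, and (1) and (4) were computed in \cite{Hik} and \cite{Ma}. For integral slopes, (1) was computed in \cite{CM}. The only proof for general $M,N$ that we know of is the combination of \cite{BHM} with the papers \cite{KO1,KO2} of Kim and Oh. From these three papers we take only definitions and normalizations.

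\subsection{Affine Springer fibers and the affine Hecke algebra}
The existing proof of \eqref{eq:main-asf} paves cyclic Hessenberg varieties by affine spaces, finds their monodromy characters through local invariant cycles, and sums the resulting cyclic chromatic functions over labeled invariant sets. The theorem of Kim and Oh then identifies the sum with $\bR_{M,N}$.

We do not form this sum. A point of $\Fl^+_\gamma$ is a chain of lattices stable under two commuting operators, the uniformizer and $\gamma$. We exchange their roles and regard $\gamma$ as the uniformizer. Over a finite field, the number of points then becomes a trace $\Tr$ on the spherical module of the affine Hecke algebra of $\GL_M$. The monodromy group $S_d$ is replaced by its finite Hecke algebra, and everything reduces to the following identity. Here $\pi$ is the generator of length zero, $\epsilon_\nu$ is the sign idempotent of a Young subalgebra, and $\sh$ is the shuffle realization of the elliptic Hall algebra.

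\begin{thm}( = Theorem \ref{thm:trace})
For every $\nu\vdash d$, we have $t^{\delta_{M,N}}\Tr(\pi^N\epsilon_\nu)=\sh\bigl(h_\nu[(t-1)X^{m,n}]\bigr)$.
\end{thm}

\subsection{Character $D$-modules and cyclic vectors}
Both (2) and (4) are built from simple Hodge modules $\Nbb_\tau$ on $\mathfrak{gl}_N$, indexed by $\tau\vdash d$.

\begin{thm}( = Theorem \ref{thm:hodge})
For every $\tau\vdash d$, we have $\ch\Nbb_\tau=q^{d/2}(qt)^{N-d}\sh\bigl(s_\tau[(t-1)X^{n,m}]\bigr)$.
\end{thm}

As observed in \cite[\S9]{BHM}, parabolic induction reduces this to one generator of the ring of symmetric functions in each degree. The generator used there is $h_d$. It requires Hodge filtrations along determinantal hypersurfaces, the filtered Fourier transform, and a slope, coproduct and evaluation argument in the shuffle algebra. We use the alternating sum of hook Schur functions $e_d[(1-(qt)^{-1})Y]$ instead. It is represented by the direct image of a rank one local system on the variety of matrices with a cyclic line. The boundary that matters has normal crossings, and the character is visibly a known element of Negu\c t, with $q$ and $(qt)^{-1}$ interchanged.

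\subsection{Relation to earlier work}
Lemma \ref{lem:kernel} is a form of the nonsymmetric Hall--Littlewood Cauchy identity of Blasiak, Haiman, Morse, Pun and Seelinger \cite{BHMPS1}; see also \cite{MN}. The idea of matching that kernel with Negu\c t's elements is theirs, and Proposition \ref{prop:Phi}(2) recasts their winding argument. The recursion for sign idempotents in Theorem \ref{thm:trace} is the one behind the Cayley--Hamilton--Newton identities \cite{IOP}. Other passages from Hecke algebras and categories to the shuffle algebra appear in \cite{GZ,GN}.

The description of $\Fl_\gamma^+$ by submodules of the normalization of a plane curve is that of \cite{KTr}. Point counts without the colength grading were expressed through symmetric functions in \cite{KTs}, and \cite[\S1.6]{Ob} describes an approach of Oblomkov to such counts through the Iwahori--Hecke algebra. The colength-graded elliptic Hall formulas of \cite{Ob} take \eqref{eq:main-asf} as an input. On the coherent side, our local system comes from the theory of mirabolic $D$-modules \cite{FG}. Computing Hodge characters on the flag variety is the method of \cite{Ma}, and the compatibility with induction is developed in \cite{BLM}.

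We do not reprove the results of \cite{BHM} on cyclic chromatic functions or on cohomology vanishing, which are not part of Theorem \ref{thm:main}.

\subsection{Organization of the paper}
Section \ref{sec:eha} lists what we need about the elliptic Hall algebra. The two parts that follow are independent. Part 1 evaluates the Hecke trace in \S\ref{sec:hecke} and treats (1) and (3) in \S\ref{sec:asf}. Part 2 computes $\ch\Nbb_\tau$ in \S\ref{sec:hodge} and treats (2) and (4) in \S\ref{sec:hilb}.

\section{The elliptic Hall algebra}\label{sec:eha}

Let $\Lambda$ be the ring of symmetric functions over $\Bbbk=\Q(q,t)$, and put $h=qt$. We use the conventions of \cite[\S3]{BHMPS1} for the elliptic Hall algebra $\Ecal$ of \cite{BS}, its subalgebras $\Lambda(X^{u,v})$ for coprime $(u,v)$, and its action on $\Lambda$. Write
\[
f^{u,v}:=f[(t-1)X^{u,v}],\qquad Q_{u,v}:=(1-q)p_1^{u,v}.
\]
Thus $f\mapsto f^{u,v}$ is a $\Bbbk$-algebra homomorphism, and $\bR_{M,N}=\sum_{\tau\vdash d}\omega_X(s_\tau^{m,n}\cdot1)\,s_\tau(Y)$.

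For a Laurent monomial $a\neq1$ in $q,t$, the functions $e_{r,a}:=e_r[(1-a)Y]$, $r\geq1$, generate $\Lambda$. Expanding $h_r[Y-(1-q)Y]$ and $e_r[Y-aY]$ gives
\begin{equation}\label{eq:sym}
(1-q^r)h_r=\sum_{k=1}^r(-1)^{k-1}e_{k,q}\,h_{r-k},\qquad
e_{r,a}=(1-a)\sum_{i=0}^{r-1}(-a)^is_{(i+1,1^{r-1-i})}.
\end{equation}

Let $\Sym$ denote the sum over all permutations of $z_1,\dots,z_l$. The space $\Scal=\bigoplus_l\Bbbk(z_1,\dots,z_l)^{S_l}$ has the shuffle product
\[
R'*R''=\frac1{l'!\,l''!}\Sym\Bigl(R'(z_1,\dots,z_{l'})R''(z_{l'+1},\dots,z_{l'+l''})\prod_{i\leq l'<j}\Gamma(z_i/z_j)\Bigr),
\]
where
\[
\Gamma(z)=\frac{1-qtz}{(1-z^{-1})(1-qz)(1-tz)}.
\]
Constant terms $\CT$ are integrals over $|z_i|=1$ with $|q|,|t|<1$. For symmetric $R$, let $\int R$ be the multiplicity of the trivial $\GL_l$-character in $R$. By Weyl's formula,
\begin{equation}\label{eq:weyl}
\int\Sym\frac{F}{\prod_{i<j}(1-z_j/z_i)}=\CT\Bigl(F\prod_{i<j}(1-z_i/z_j)\Bigr).
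\end{equation}
The polynomial part of $R$ is the symmetric function $R_\pol$ with $\langle R_\pol,g\rangle=\int R\,g(z_1^{-1},\dots,z_l^{-1})$ for all $g\in\Lambda$. Finally, for $u>0$ and $l=ru$, set
\[
D_r^{u,v}(a):=\Sym\Bigl(\frac{z_1^{b_1}\cdots z_l^{b_l}}{\prod_{i<l}(1-az_i/z_{i+1})}\prod_{i<j}\Gamma(z_i/z_j)\Bigr),\qquad
b_i=\Bigl\lceil\frac{iv}u\Bigr\rceil-\Bigl\lceil\frac{(i-1)v}u\Bigr\rceil.
\]

The next theorem collects results of Burban--Schiffmann, Schiffmann--Vasserot and Negu\c t \cite{BS,SV,Ne}. In the present notation, (1)--(3) are \cite[Propositions 3.5.1, 3.5.2 and 3.6.1]{BHMPS1}, and (4), (5) are in \cite[\S\S3.2--3.3]{BHMPS2}.

\begin{thm}\label{thm:eha}
Let $\Ecal^+$ be the subalgebra generated by the $\Lambda(X^{u,v})$ with $u>0$.
\begin{enumerate}
\item The $Q_{1,a}$, $a\in\Z$, generate $\Ecal^+$, and $Q_{1,a}\mapsto z_1^a$ defines an algebra homomorphism $\sh\colon\Ecal^+\to\Scal$.
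\item $\omega_X(\zeta\cdot1)=\sh(\zeta)_\pol$ for $\zeta\in\Ecal^+$.
\item $\sh(e_{r,q}^{u,v})=D_r^{u,v}(qt)$.
\item The defining relations among the $p_k(X^{u,v})$ involve $q,t$ only through the products $(1-q^k)(1-t^k)(1-h^{-k})$.
\item There is a $\Bbbk$-linear anti-automorphism $\dagger$ of $\Ecal$ with $f(X^{u,v})^\dagger=f(X^{v,u})$ for $u>0$. The element $Q_{a,1}$ acts on $\Lambda$ as $\nabla^ae_1\nabla^{-a}$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:poly}
By \eqref{eq:sym}, a symmetric function $f$ with rational coefficients is a polynomial in the $e_{k,q}$ over $\Q[\![q]\!]$. By (1), (3) and \eqref{eq:weyl}, we may therefore specialize $t$ to any number in $(0,1)$ in $\sh(f^{m,n})$, and the Schur coefficients of $\sh(f^{m,n})_\pol$ lie in $\Q[t][\![q]\!]$.
\end{rem}

\begin{lem}\label{lem:rotate}
$\displaystyle\sh\bigl(e_{r,1/h}^{u,v}\bigr)=\Bigl(\frac{1-h^{-1}}{1-q}\Bigr)^{ru}D_r^{u,v}(q^{-1})$.
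\end{lem}
\begin{proof}
Let $\iota$ be the involution of $\Bbbk$ that fixes $t$ and exchanges $q$ with $h^{-1}$. By Theorem \ref{thm:eha}(4), it extends to a ring automorphism of $\Ecal$ fixing each $p_k(X^{u,v})$. The ratio
\[
\varrho(z):=\frac{\Gamma(z)}{\iota\Gamma(z)}=\frac{(1-hz)(1-z/h)}{(1-qz)(1-z/q)}
\]
satisfies $\varrho(z)=\varrho(z^{-1})$. Hence
\[
\sh(\iota\zeta)=\Bigl(\frac{1-h^{-1}}{1-q}\Bigr)^{l}\,\iota(\sh\zeta)\prod_{i<j}\varrho(z_i/z_j)
\]
for $\zeta=Q_{1,a_1}\cdots Q_{1,a_l}$, and so for all linear combinations of such products. Take $\zeta=e_{r,q}^{u,v}$.
\end{proof}

\part{Constructible side}

\section{Traces on the affine Hecke algebra}\label{sec:hecke}

In this section $\F$ is a finite field, $t=1/|\F|$, and $q$ is a formal variable.

\subsection{Lattices and the spherical module}\label{sec:lattices}
Fix $l\geq1$. Let $\bV$ be the space of series $\sum_{i\gg-\infty}c_iv_i$ with $c_i\in\F$. Put $\pi v_i=v_{i+1}$ and $y=\pi^l$, so that $v_1,\dots,v_l$ is a basis of $\bV$ over $\F(\!(y)\!)$. Let $\Lbb$ be the set of $\F[\![y]\!]$-lattices in $\bV$, and $\C[\Lbb]$ the vector space with basis $\Lbb$. For a compact open subgroup $J\subset\GL_l(\F(\!(y)\!))$, write $\av_J$ for averaging over $J$.

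Let $I$ be the Iwahori subgroup preserving the leading index $\min\{i:c_i\neq0\}$ of every vector. Its orbits on $\Lbb$ are represented by the lattices $L_a$ with basis $y^{a_i}v_i$, for $a\in\Z^l$. So the vectors $E_a=\av_I[L_a]$ form a basis of $\C[\Lbb]^I$. Let $\Hk_l$ be the algebra of operators on $\C[\Lbb]^I$ generated by $\pi^{\pm1}$ and $T_i=\av_Is_i$ for $1\leq i<l$. The $T_i$ satisfy the braid relations, $(T_i-1)(T_i+t)=0$ and $\pi T_i\pi^{-1}=T_{i+1}$. Moreover
\begin{equation}\label{eq:action}
\pi E_a=E_{(a_l+1,a_1,\dots,a_{l-1})},\qquad T_iE_a=E_{s_ia}\quad\text{if }a_i\geq a_{i+1}.
\end{equation}
Write $\Hk_{[i,j]}$ for the subalgebra generated by $T_i,\dots,T_{j-1}$. Put
\[
Z_1=\pi T_{l-1}\cdots T_1,\qquad Z_{i+1}=T_i^{-1}Z_iT_i^{-1},\qquad z_i=t^{i-1}Z_i.
\]
We recall the theorems of Bernstein and Satake in this normalization \cite{HKP}. The $z_i$ commute, and $f\mapsto f(z)E_0$ identifies $\C[z_1^{\pm1},\dots,z_l^{\pm1}]$ with $\C[\Lbb]^I$. The vector $E_a$ has degree $\sum a_i$, and it is a multiple of $z^a$ when $a_1\geq\dots\geq a_l$. The operator $T_i$ is linear over $s_i$-invariant Laurent polynomials, fixes $1$, and multiplies $z_{i+1}-tz_i$ by $-t$. Finally, let $U_k$ send a lattice to the sum of the lattices that contain it with codimension $k$. Tamagawa's formula \cite[V.4]{Mac} says that
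\begin{equation}\label{eq:satake}
U_k\text{ acts on }\C[\Lbb]^I\text{ as multiplication by }h_k(z_1^{-1},\dots,z_l^{-1}).
\end{equation}
No power of $t$ is missing here: the functional $E_a\mapsto1$ is evaluation at $z_i=t^{i-1}$, and the sum defining $U_k$ has $h_k(1,t^{-1},\dots,t^{1-l})$ terms.

\subsection{The positive trace}
Let $\Pi$ be the projection of $\C[\Lbb]$ that keeps the lattices contained in $L_0$ and kills the others. It keeps $E_a$ exactly when all $a_i\geq0$, and it commutes with $\Hk_{[1,l]}$. The projection $\Pi^\circ=\Pi-\pi\Pi\pi^{-1}$ keeps $E_a$ when in addition $a_1=0$, and it commutes with $\Hk_{[2,l]}$. Set
\[
g_j(w)=\frac{\prod_{i<j}(1-tz_i/w)}{\prod_{i\leq j}(1-z_i/w)},\qquad
K(z,w)=\prod_{j=1}^lg_j(w_j),\qquad K^\circ(z,w)=\prod_{j=2}^lg_j(w_j),
\]
expanded as power series in $z$.

\begin{lem}\label{lem:kernel}
For every Laurent polynomial $f$,
\[
(\Pi f)(z)=\CT_w\Bigl(f(w)K(z,w)\prod_{i<j}\frac{1-w_i/w_j}{1-tw_i/w_j}\Bigr).
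\]
The same holds with $\Pi^\circ$ and $K^\circ$.
\end{lem}
\begin{proof}
Call the right side $\wt\Pi f$, and take $|z_i|<1=|w_j|$. If $f$ is a polynomial, the only pole in $|w_1|<1$ is $w_1=z_1$. The residue there is the same integral in the remaining variables, so $\wt\Pi f=f$ by induction. If $a_l<0$, then $\wt\Pi z^a=0$, because the kernel is a power series in $w_l^{-1}$. Thus $\wt\Pi E_a=\Pi E_a$ for weakly decreasing $a$. By \eqref{eq:action}, it remains to show that $\wt\Pi$ commutes with $T_i$.

Call a function bisymmetric if it is invariant under $z_i\leftrightarrow z_{i+1}$ and under $w_i\leftrightarrow w_{i+1}$. Then $K$ is a bisymmetric function times $(w_{i+1}-tz_i)(w_i-z_{i+1})$, and
\[
(1+t)(w_{i+1}-tz_i)(w_i-z_{i+1})+(w_{i+1}-tw_i)(z_{i+1}-tz_i)
\]
is bisymmetric. So the full kernel has the form
\[
(w_{i+1}-w_i)\Bigl(\frac{S_1}{w_{i+1}-tw_i}+(z_{i+1}-tz_i)S_2\Bigr)
\]
with $S_1,S_2$ bisymmetric. If $T_if=f$, the second term has constant term zero against $f(w)$, by antisymmetry in $w_i,w_{i+1}$. If $T_if=-tf$, the first term does. Hence $\wt\Pi$ preserves both eigenspaces of $T_i$.

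Finally, $\pi\in z_1\Hk_{[1,l]}$ gives $\Pi^\circ=\Pi-z_1\Pi z_1^{-1}$, and $(1-z_1/w_1)K=K^\circ$.
\end{proof}

\begin{defn}
For $\xi\in\Hk_l$, acting in the variables $z$, put
\[
\Tr(\xi):=\Sym\frac{\bigl(\xi K(qz,w)\bigr)\big|_{w=z}}{\prod_{i<j}(1-z_j/z_i)(1-tz_i/z_j)}.
\]
Define $\Tr^\circ(\xi)$ in the same way using $K^\circ$.
\end{defn}

Each coefficient of the series $q^{\deg}\Pi$ is an operator of finite rank. Its trace against any operator is found by restricting the kernel to the diagonal. So Lemma \ref{lem:kernel} and \eqref{eq:weyl} give, for every symmetric Laurent polynomial $\phi$,
\begin{equation}\label{eq:trace}
\int\phi\Tr(\xi)=\tr\bigl(\phi\,\xi\,q^{\deg}\Pi\bigr),\qquad
\int\phi\Tr^\circ(\xi)=\tr\bigl(\phi\,\xi\,q^{\deg}\Pi^\circ\bigr).
\end{equation}
These integrals determine $\Tr(\xi)$ and $\Tr^\circ(\xi)$. As $\phi$ is central in $\Hk_l$, it follows that
\begin{equation}\label{eq:cyclic}
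\Tr(\xi\eta)=\Tr(\eta\xi)\ \text{ for }\eta\in\Hk_{[1,l]},\qquad
\Tr^\circ(\xi\eta)=\Tr^\circ(\eta\xi)\ \text{ for }\eta\in\Hk_{[2,l]}.
\end{equation}
For $l=l'+l''$, let $\Hk_{l'}\otimes\Hk_{l''}$ act on the first $l'$ and last $l''$ variables. The kernel $K(qz,w)$ is the product of the two smaller kernels and $\prod_{i\leq l'<j}(1-qtz_i/w_j)/(1-qz_i/w_j)$. The last factor commutes with $\Hk_{l'}\otimes\Hk_{l''}$, so
\begin{equation}\label{eq:mult}
\Tr(\xi'\otimes\xi'')=\Tr(\xi')*\Tr(\xi''),\qquad\Tr^\circ(\xi'\otimes\xi'')=\Tr^\circ(\xi')*\Tr(\xi'').
\end{equation}

\subsection{Periodic braids}
Now let $l=rm$, and cut $\{1,\dots,l\}$ into $m$ consecutive \emph{blocks} of size $r$. Write $\delta_r=\delta_{rm,rn}=\sum_{i=1}^{l-1}\lfloor in/m\rfloor$. For $\xi\in\Hk_{[1,r]}\subset\Hk_l$, put
\[
\Phi_r(\xi)=t^{\delta_r}\Tr(\pi^{rn}\xi),\qquad\Phi^\circ_r(\xi)=t^{\delta_r}\Tr^\circ(\pi^{rn}\xi).
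\]
The element $\xi^{(j)}=\pi^{rj}\xi\pi^{-rj}$ depends only on $j\bmod m$. It is the copy of $\xi$ in the corresponding block.

\begin{lem}\label{lem:slide}
For $\xi,\eta\in\Hk_{[1,r]}$, neither $\Tr(\pi^{rn}\eta^{(j)}\xi)$ nor $\Tr^\circ(\pi^{rn}\eta^{(j)}\xi)$ depends on $j$. Consequently $\Tr^\circ(\eta\pi^{rn}\xi)=\Tr^\circ(\pi^{rn}\eta\xi)$, and $\Phi_r^\circ(\xi\eta)=\Phi_r^\circ(\eta\xi)$ if $\eta\in\Hk_{[2,r]}$.
\end{lem}
\begin{proof}
If $m\nmid j$, then $\eta^{(j)}$ commutes with $\xi$ and lies in $\Hk_{[2,l]}$. By \eqref{eq:cyclic} we may move it to the far left, and $\eta^{(j)}\pi^{rn}=\pi^{rn}\eta^{(j-n)}$. Since $\gcd(m,n)=1$, repeating this leads from any $j$ to $0\bmod m$. The consequences follow from the case $j=-n$ and \eqref{eq:cyclic}.
\end{proof}

Regard $\pi$ also as the affine permutation $i\mapsto i+1$. Every affine permutation of period $l$ is uniquely $y^av$ with $v\in S_l$, where $y^a(i)=i+la_i$ for $1\leq i\leq l$. For a reduced word $v=s_{i_1}\cdots s_{i_k}$, put $T_v=T_{i_1}\cdots T_{i_k}$ and $\ol T_v=T_{i_1}^{-1}\cdots T_{i_k}^{-1}$.

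\begin{lem}\label{lem:conj}
Let $\sigma\in S_l$ be increasing on each block, let $u\in S_r$, and write $\sigma\pi^{rn}u\sigma^{-1}=y^av$. If $\ell(v\sigma)=\ell(v)+\ell(\sigma)$, then
\[
\ol T_\sigma\,\pi^{rn}\ol T_u\,\ol T_\sigma^{\,-1}=Z^a\,\ol T_v .
\]
\end{lem}
\begin{proof}
Define the alcove walk elements $\Theta(y^av)=Z^a\ol T_v$, as in \cite{Ram}. We claim that $\Theta(w)\pi=\Theta(w\pi)$ for every affine permutation $w$. We may assume $w\in S_l$. Write $w=s_{k-1}\cdots s_1w'$ with $w'(1)=1$, and put $w''=\pi^{-1}w'\pi\in S_{l-1}$. Then $w\pi=y^{\mathbf e_k}s_k\cdots s_{l-1}w''$, with $\mathbf e_k$ the $k$th unit vector, and
\[
\ol T_w\pi=T_{k-1}^{-1}\cdots T_1^{-1}\,Z_1T_1^{-1}\cdots T_{l-1}^{-1}\,\ol T_{w''}=Z_kT_k^{-1}\cdots T_{l-1}^{-1}\ol T_{w''}=\Theta(w\pi).
\]
This proves the claim, so $\ol T_\sigma\pi^{rn}=\Theta(\sigma\pi^{rn})$. The finite part of $\sigma\pi^{rn}$ is increasing on $\{1,\dots,r\}$, so its length adds to that of $u$. Therefore $\ol T_\sigma\pi^{rn}\ol T_u=\Theta(\sigma\pi^{rn}u)=\Theta(y^av\sigma)=Z^a\ol T_v\ol T_\sigma$.
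\end{proof}

For $r=r'+r''$, let $(\xi',\xi'')\mapsto\xi'\times\xi''$ be the usual embedding of $\Hk_{[1,r']}\otimes\Hk_{[1,r'']}$ in $\Hk_{[1,r]}$. Put $C_r=T_{r-1}^{-1}\cdots T_1^{-1}$.

\begin{prop}\label{prop:Phi}
\leavevmode
\begin{enumerate}
\item For $r',r''\geq1$, we have $\Phi_r(\xi'\times\xi'')=\Phi_{r'}(\xi')*\Phi_{r''}(\xi'')$ and $\Phi^\circ_r(\xi'\times\xi'')=\Phi^\circ_{r'}(\xi')*\Phi_{r''}(\xi'')$.
\item $\Phi_r^\circ(C_r)=\sh(e_{r,q}^{m,n})$.
\end{enumerate}
\end{prop}
\begin{proof}
In both parts we apply Lemma \ref{lem:conj} with $\sigma(1)=1$. By \eqref{eq:cyclic}, conjugation by $\ol T_\sigma$ then changes neither trace.

(1) We may take $\xi'=\ol T_{u'}$ and $\xi''=\ol T_{u''}$. In ranks $l'=r'm$ and $l''=r''m$, write $\pi^{r'n}u'=y^{a'}v'$ and $\pi^{r''n}u''=y^{a''}v''$. The lemma with $\sigma=1$ gives $\pi^{r'n}\xi'=Z^{a'}\ol T_{v'}$, and likewise for $\xi''$. Now let $\sigma$ send the first $r'$ elements of all the blocks, in order, to $1,\dots,l'$, and the other elements, in order, to $l'+1,\dots,l$. Then
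\[
\sigma\pi^{rn}(u'\times u'')\sigma^{-1}=y^{(a',a'')}(v'\times v''),
\]
and $\sigma$ is the shortest element of $(S_{l'}\times S_{l''})\sigma$. Since $Z_{l'+i}=t^{-l'}(1\otimes Z_i)$ and $\sum a''_i=r''n$, the lemma conjugates $\pi^{rn}(\xi'\times\xi'')$ to $t^{-mnr'r''}\,\pi^{r'n}\xi'\otimes\pi^{r''n}\xi''$. Conclude by \eqref{eq:mult} and $\delta_r=\delta_{r'}+\delta_{r''}+mnr'r''$.

(2) Take $u=s_{r-1}\cdots s_1$, which sends $1\mapsto r$ and $k\mapsto k-1$ for $1<k\leq r$. Let $b_i=\lceil in/m\rceil-\lceil(i-1)n/m\rceil$. For $0\leq i<l$, put
\[
j_{i+1}=1+\lfloor i/m\rfloor+r\bigl(m\lceil in/m\rceil-in\bigr).
\]
The expression in parentheses is the residue of $-in$ modulo $m$. Hence $\sigma(j_i)=i$ defines a permutation that fixes $1$ and is increasing on each block. Direct substitution gives $\pi^{rn}u(j_{i+1})=j_i+lb_i$ for $1\leq i<l$, and $\pi^{rn}u(j_1)=j_l+lb_l$. That is, $\sigma\pi^{rn}u\sigma^{-1}=y^bs_{l-1}\cdots s_1$. The length condition holds because $s_{l-1}\cdots s_1$ is increasing on $\{2,\dots,l\}$. As $\sum(i-1)b_i=\delta_r$, we obtain
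\[
\Phi_r^\circ(C_r)=\Tr^\circ\bigl(z^b\,T_{l-1}^{-1}\cdots T_1^{-1}\bigr).
\]
We have $T_jg_j=g_{j+1}$, since $T_j(1-z_{j+1}/w)=1-tz_j/w$. Also $g_k$ is $s_j$-invariant for $k\neq j,j+1$. Applying $T_1^{-1},\dots,T_{l-1}^{-1}$ in turn therefore changes $K^\circ$ into $\prod_{j\geq2}g_{j-1}(w_j)$. After the substitution $(z,w)\mapsto(qz,z)$ this product is
\[
\frac{\prod_{i+1<j}(1-qtz_i/z_j)}{\prod_{i<j}(1-qz_i/z_j)}.
\]
So $\Phi_r^\circ(C_r)=D_r^{m,n}(qt)$, and Theorem \ref{thm:eha}(3) applies.
\end{proof}

\subsection{A Newton identity}
The sign idempotent of $\Hk_{[1,r]}$, on which each $T_i$ acts by $-t$, is
\[
\epsilon_r=\frac{\sum_{u\in S_r}(-1)^{\ell(u)}T_u}{\sum_{u\in S_r}t^{\ell(u)}}=\frac{\sum_{u\in S_r}(-1)^{\ell(u)}\ol T_u}{\sum_{u\in S_r}t^{-\ell(u)}}.
\]
Let $\epsilon_{[i,j]}$ be that of $\Hk_{[i,j]}$, and put $\epsilon_\nu=\epsilon_{\nu_1}\times\epsilon_{\nu_2}\times\cdots$. Write $[r]=1+t^{-1}+\dots+t^{1-r}$. Splitting the second sum into cosets gives $[r]\epsilon_r=\sum_{k=1}^r(-1)^{k-1}C_k\epsilon_{[2,r]}$. Multiplying on the left by $\epsilon_{[2,r]}$, we get
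\begin{equation}\label{eq:eps}
[r]\epsilon_r=\epsilon_{[2,r]}-[r-1]\,\epsilon_{[2,r]}T_1^{-1}\epsilon_{[2,r]}.
\end{equation}

\begin{thm}\label{thm:trace}
For every $\nu\vdash r$, we have $\Phi_r(\epsilon_\nu)=\sh(h_\nu^{m,n})$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:Phi}(1), it is enough to treat $\nu=(r)$. We show that $\Phi_r(\epsilon_r)$ obeys the recursion \eqref{eq:sym} for $h_r$.

\smallskip\noindent\emph{Step 1: $(1-q^r)\Phi_r(\epsilon_r)=[r]\Phi_r^\circ(\epsilon_r)$.}
The projection $\Pi-\pi^r\Pi\pi^{-r}$ keeps $E_a$ when $a\geq0$ and $\min(a_1,\dots,a_r)=0$. It commutes with $\Hk_{[1,r]}$. We claim that
\begin{equation}\label{eq:boundary}
\epsilon_r(\Pi-\pi^r\Pi\pi^{-r})=[r]\,\epsilon_r\Pi^\circ\epsilon_r.
\end{equation}
For $i<r$, right multiplication by $T_i$ scales both sides by $-t$. By \eqref{eq:action}, we need only test them on $E_a$ with $a_1>\dots>a_r$. Both vanish there unless $a\geq0$ and $a_r=0$. In that case $T_uE_a=E_{ua}$ is kept by $\Pi^\circ$ exactly when $u(r)=1$, so
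\[
\epsilon_r\Pi^\circ\epsilon_rE_a=\frac{\sum_{u(r)=1}t^{\ell(u)}}{\sum_ut^{\ell(u)}}\,\epsilon_rE_a=\frac1{[r]}\epsilon_rE_a.
\]
This proves \eqref{eq:boundary}. Multiply it on the left by $\phi\pi^{rn}q^{\deg}$ and take traces. Since $\pi^r$ has degree $r$, \eqref{eq:trace} gives
\[
\Tr(\pi^{rn}\epsilon_r)-q^r\Tr(\pi^{rn}\epsilon_r^{(-1)})=[r]\Tr^\circ(\epsilon_r\pi^{rn}\epsilon_r).
\]
Now apply Lemma \ref{lem:slide}.

\smallskip\noindent\emph{Step 2: Expansion in Coxeter braids.}
For $1\leq k\leq r$, put $A_k=[r-k+1]\,\Phi_r^\circ(\epsilon_{[k,r]}C_k)$. For $k<r$, expand $\epsilon_{[k,r]}$ by \eqref{eq:eps}. The idempotent $\epsilon_{[k+1,r]}$ commutes with $C_k$, and Lemma \ref{lem:slide} allows us to move it cyclically. As $T_k^{-1}C_k=C_{k+1}$, we find
\[
A_k=\Phi_r^\circ(C_k\times\epsilon_{r-k})-A_{k+1},\qquad A_r=\Phi_r^\circ(C_r).
\]
Set $\Phi_0(\epsilon_0)=1$. By Step 1 and Proposition \ref{prop:Phi},
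\[
(1-q^r)\Phi_r(\epsilon_r)=A_1=\sum_{k=1}^r(-1)^{k-1}\sh(e_{k,q}^{m,n})*\Phi_{r-k}(\epsilon_{r-k}).
\]
The theorem follows from \eqref{eq:sym} by induction on $r$.
\end{proof}

\section{Homology of affine Springer fibers}\label{sec:asf}

\subsection{The family of positive affine Springer fibers}
Let $\fq$ be the scheme over $\Z$ of tuples $(A_j)_{j\in\Z/n}$ of invertible $d\times d$ matrices for which $A=A_{(n-1)m}\cdots A_mA_0$ has distinct eigenvalues. Ordering these eigenvalues defines an $S_d$-cover of $\fq$.

Fix a point of $\fq$ over a field $\F$. Let $\bV$ be the space of series $\sum_{j\gg-\infty}w_j$ with $w_j\in V_j:=\F^d$. It carries two commuting operators: $x\colon V_j\to V_{j+n}$ is the identity, and $y\colon V_j\to V_{j+m}$ is $A_j$. Then $\bV\cong\F(\!(x)\!)^N$, and $\gamma=y$ is regular semisimple and homogeneous of slope $M/N$ whenever $n\neq0$ in $\F$. For $\mu\vdash N$ and $k\geq0$, let $\Fl_k^\mu$ be the projective variety of chains of $y$-stable $\F[\![x]\!]$-lattices
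\begin{equation}\label{eq:chain}
\bV_{\geq0}\supset L^0\supset L^1\supset\dots\supset L^{\ell(\mu)}=xL^0,\qquad\dim\bV_{\geq0}/L^0=k,\quad\dim L^{i-1}/L^i=\mu_i.
\end{equation}
After passing to dual lattices, this is the family of \cite[\S5]{BHM}. Over $\C$ we have $\Fl_\gamma^+=\bigsqcup_k\Fl_k^{(1^N)}$, and the graded pieces of the Hikita filtration $F$ are the homologies of these components. In the Frobenius character, $q^kt^i$ records $H_{2i}(\Fl_k^{(1^N)})$. The group $S_N$ acts by the Springer action, and $S_d$ acts by monodromy over $\fq(\C)$, as in \cite[\S5]{OY}. That monodromy factors through $S_d$ will be part of our proof.

We use the following case of the results of Goresky, Kottwitz and MacPherson \cite[\S4]{GKM} (\S3 in the arXiv version). Their hypothesis that the leading term is a good vector holds because $y|_{x=1}$ has the separable characteristic polynomial $\det(T^n-A)$.

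\begin{thm}[\cite{GKM}]\label{thm:GKM}
Let $\F$ be $\C$ or a finite field of characteristic greater than $2N$. Let $y'$ be an $\F(\!(x)\!)$-linear operator with $(y'-y)\bV_{\geq j}\subset\bV_{>j+m}$ for all $j$. Then the variety of $y'$-stable chains \eqref{eq:chain} is paved by iterated affine space bundles over smooth projective varieties. These projective varieties, and the ranks of the bundles, are the same for $y'$ as for $y$.
\end{thm}

The pieces are cut out by the orbits of the parahoric subgroup preserving all $\bV_{\geq j}$, and the bundles are defined over $\F$. We need two consequences. The group $H^i(\Fl_k^\mu)$ is pure of weight $i$, and over a finite field the number of chains does not depend on $y'$.

\subsection{Counting points}

\begin{prop}\label{prop:count}
Let $\F$ be a finite field of characteristic greater than $2N$, and put $t=1/|\F|$. Take a point of $\fq(\F)$ at which Frobenius permutes the eigenvalues of $A$ with cycle type $\rho\vdash d$. Then
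\begin{equation}\label{eq:count}
\sum_kq^k\,\#\Fl_k^\mu(\F)=t^{-\delta_{M,N}}\bigl\langle\omega_Y\bR_{M,N},\,h_\mu(X)p_\rho(Y)\bigr\rangle.
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1: Exchanging $x$ and $y$.}
Regard $\bV$ as a vector space of dimension $M$ over $\F(\!(y)\!)$. Transport a basis of $V_0$ to every $V_j$ by the operators $x^{-i}y^s$ with $0\leq i<m$ and $s\in\Z$. Call the resulting basis of $V_j$ by the names $v_{dj+1},\dots,v_{dj+d}$. We are now in the setting of \S\ref{sec:lattices}, with $l=M$ and $L_0=\bV_{\geq0}$.

Put $G_d=\GL_d(\F)$. The stabilizer of all $\bV_{\geq j}$ in $\GL_M(\F(\!(y)\!))$ is $G_d^m\ltimes P^+$, where $P^+$ acts trivially on $\gr\bV$. For $\alpha\in\C[G_d]$ and $j\in\Z/m$, let $\alpha^{(j)}$ be the copy of $\alpha$ in the factor acting on $V_j$. By our choice of bases, $x$ agrees with $\pi^N$ on $V_j$ for $m\nmid j$. So $x=\pi^Ng^{(0)}$, where $g=x^my^{-n}|_{V_0}=A^{-1}$.

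\smallskip\noindent\emph{Step 2: Averaging.}
Let $x'\in xP^+$, and put $U_\mu=\prod_iU_{\mu_i}$. The trace of $U_\mu x'q^{\deg}\Pi$ on $\C[\Lbb]$, where $\deg L=\dim L_0/L$, counts chains of $\F[\![y]\!]$-lattices of the shape \eqref{eq:chain} that end in $x'L^0$. Every member of such a chain is $x'$-stable, since $x'L^i\subset x'L^0\subset L^i$.

Define a continuous automorphism $\psi$ of $\bV$ by $\psi(x^iv)=x'^{\,i}v$ for $v\in V_0\oplus\dots\oplus V_{n-1}$ and $i\in\Z$. It induces the identity on $\gr\bV$, and $\psi x=x'\psi$. So $\psi^{-1}$ identifies the chains just counted with the chains \eqref{eq:chain} stable under $y'=\psi^{-1}y\psi$. By Theorem \ref{thm:GKM}, their number is independent of $x'$. Averaging over $x'$, we see that the left side of \eqref{eq:count} is $\varphi(g)$, where
\[
\varphi(\alpha):=\tr\bigl(\mathsf B\,\alpha^{(0)}\bigr),\qquad\mathsf B:=U_\mu\pi^N\av_{P^+}q^{\deg}\Pi.
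\]

\smallskip\noindent\emph{Step 3: From $G_d$ to its Hecke algebra.}
We have $\alpha^{(j)}\mathsf B=\mathsf B\alpha^{(j-n)}$. So a factor can be carried around the blocks inside the trace, exactly as in Lemma \ref{lem:slide}. This shows first that $\varphi$ is a class function. Next, let $e\in\C[G_d]$ be the average over the Borel subgroup for which $\av_I=\av_{P^+}\prod_je^{(j)}$. Then $e\,\C[G_d]\,e=\Hk_{[1,d]}$. For $\xi$ in this algebra, carrying all the $e^{(j)}$ to block $0$ gives
\begin{equation}\label{eq:phi}
\varphi(\xi)=\tr\bigl(U_\mu\pi^N\xi\,q^{\deg}\Pi;\ \C[\Lbb]^I\bigr)=\bigl\langle\Tr(\pi^N\xi)_\pol,h_\mu\bigr\rangle.
\end{equation}
The second equality is \eqref{eq:satake} together with \eqref{eq:trace}.

The stabilizer of each $L_a$ in $G_d^m$ is a parabolic subgroup. Hence, as a module over the factor of index $0$, the space $\C[\Lbb]^{P^+}$ contains only irreducibles with a Borel-fixed vector, and $\varphi$ is a combination of their characters. By \cite{St}, these characters span the same space as the permutation characters $\chi_\lambda$ on flags of type $\lambda\vdash d$ in $\F^d$. Write $\varphi=\sum c_\lambda\chi_\lambda$, and put $c=\sum c_\lambda h_\lambda(Y)$.

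The subspaces of $\F^d$ stable under $g$ correspond to the Frobenius-stable sets of its eigenvalues, so $\chi_\lambda(g)=\langle h_\lambda,p_\rho\rangle$. The rank $\chi_\lambda(\epsilon_\nu)$ is the number of free $S_\nu$-orbits on $S_d/S_\lambda$, which is $\langle h_\lambda,e_\nu\rangle$. Thus $\varphi(g)=\langle c,p_\rho\rangle$. By \eqref{eq:phi} and Theorems \ref{thm:trace} and \ref{thm:eha}(2),
\[
\langle c,e_\nu\rangle=\varphi(\epsilon_\nu)=t^{-\delta_{M,N}}\bigl\langle\omega_X(h_\nu^{m,n}\cdot1),h_\mu\bigr\rangle=t^{-\delta_{M,N}}\bigl\langle\omega_Y\bR_{M,N},h_\mu(X)e_\nu(Y)\bigr\rangle.
\]
Since $p_\rho$ is a linear combination of the $e_\nu$, this proves \eqref{eq:count}.
\end{proof}

\subsection{Main results for affine Springer fibers}

\begin{thm}\label{thm:asf}
The odd homology of $\Fl_\gamma^+$ vanishes, monodromy acts through $S_d$, and \eqref{eq:main-asf} holds.
\end{thm}
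\begin{proof}
Fix $k$, $\mu$ and a prime $\ell$. Let $R^i$ be the $i$th direct image of $\Q_\ell$ under the projective family $\Fl_k^\mu\to\fq[1/\ell]$. Choose a dense open subscheme $\fq'$ on which $(2N)!$ is invertible and all $R^i$ are lisse. The eigenvalue cover gives $\theta\colon\pi_1(\fq')\to S_d$. By Remark \ref{rem:poly}, the coefficient of $q^k$ on the right of \eqref{eq:count} is a finite sum $\sum_jc_j(\rho)t^{-j}$, for class functions $c_j$ on $S_d$.

Let $\mathrm{Fr}$ be the geometric Frobenius at a closed point of $\fq'$ with residue field $\F$. Proposition \ref{prop:count}, applied to all finite extensions of $\F$, gives
\[
\sum_i(-1)^i\tr(\mathrm{Fr}^s;R^i)=\sum_jc_j\bigl(\theta(\mathrm{Fr})^s\bigr)|\F|^{js}\qquad(s\geq1).
\]
The eigenvalues on $R^i$ have absolute value $|\F|^{i/2}$, and $c_j(\theta(\mathrm{Fr})^s)$ is periodic in $s$. By linear independence of exponentials, $R^i=0$ for odd $i$ and $\tr(\mathrm{Fr};R^{2j}(j))=c_j(\theta(\mathrm{Fr}))$. By Chebotarev's theorem, $R^{2j}(j)$ has character $c_j\circ\theta$.

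Now restrict to $\fq'(\C)$. On a dense open subset, $R^{2j}$ comes from a polarizable variation of pure Hodge structure, again by Theorem \ref{thm:GKM}. Its monodromy is therefore semisimple \cite{De,Sa}. A semisimple representation is determined by its character. So monodromy acts on $H^{2j}(\Fl_k^\mu)$ through $S_d$, with character $c_j$. The dual space $H_{2j}$ has the same character.

Finally, the families $\Fl_k^\mu$ are pulled back from the partial Grothendieck--Springer resolutions along $L^0\mapsto(L^0/xL^0,y)$. Hence $H_*(\Fl_k^\mu)=H_*(\Fl_k^{(1^N)})^{S_\mu}$, compatibly with monodromy \cite{BM}. The two sides of \eqref{eq:main-asf} thus have the same pairing with every $h_\mu(X)p_\rho(Y)$.
\end{proof}

We turn to Wilson's function. Let $\Delta$ range over the cofinite subsets of $\Z_{>0}$ stable under adding $M$ and $N$, and put $\area(\Delta)=\#(\Z_{>0}\setminus\Delta)$. Let $f$ range over the maps $\Delta\setminus(\Delta+N)\to\Z_{>0}$, extended by $0$ outside $\Delta$ and by $\infty$ on $\Delta+N$. Below, $g$ always lies in $\Delta\setminus(\Delta+N)$, and $X^f=\prod_gx_{f(g)}$. The definition in \cite{Wi}, as normalized in \cite[\S4.1]{BHM}, reads
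\begin{equation}\label{eq:wilson}
L_{M,N}^{\mathrm{Wil}}(X,q,t)=\sum_{\substack{(\Delta,f)\\f(g)<f(g+M)\ \forall g}}q^{\area(\Delta)}\,t^{-\#\{(g,j)\,:\,g<j<g+M,\ f(j)\leq f(g)\}}X^f.
\end{equation}

\begin{prop}\label{prop:wilson}
The pairing $W$ of \eqref{eq:main-asf} with $e_1^d[Y]$ equals $\omega_XL_{M,N}^{\mathrm{Wil}}(X,q,t)$.
\end{prop}
\begin{proof}
Take $t=1/|\F|$. By Step 3 of the proof of Proposition \ref{prop:count} with $\nu=(1^d)$, the number $\langle W,h_\mu\rangle$ is the trace of $U_\mu\pi^Nq^{\deg}\Pi$ on $\C[\Lbb]^I$. This holds for any ordering of the parts of $\mu$. An $I$-orbit of lattices is determined by its set $\Delta$ of leading indices. The diagonal entry of $U_\mu\pi^N$ at this orbit counts chains $L^0\supset\dots\supset L^{\ell(\mu)}$ of type $\mu$, where $L^0$ has index set $\Delta$ and $L^{\ell(\mu)}$ is a fixed lattice with index set $\Delta+N$. The index sets in such a chain are $\{j:f(j)>i\}$, for a unique $f$ of content $\mu$ with $f(g)\leq f(g+M)$.

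Fix $f$. Build $L^{i-1}$ from $L^i$ by adjoining the indices $g\in f^{-1}(i)$ in decreasing order; the intermediate lattices are determined by the chain. If the current lattice $L'$ has index set $\Delta'$, the next step is to choose a line with leading index $g$ in $y^{-1}L'/L'$. The leading indices in this quotient are the largest elements of $\Z\setminus\Delta'$ in the $M$ residue classes. Those exceeding $g$ correspond to the $j\notin\Delta'$ with $g<j<g+M$. For $j>g$, the condition $j\notin\Delta'$ means $f(j)<f(g)$. Hence
\[
W=\sum_{\substack{(\Delta,f)\\f(g)\leq f(g+M)\ \forall g}}q^{\area(\Delta)}\,t^{-\#\{(g,j)\,:\,g<j<g+M,\ f(j)<f(g)\}}X^f.
\]
We finish by standardization, as in \cite{Hik}. Break ties between equal labels from left to right in $W$, and from right to left in \eqref{eq:wilson}. Both series become sums over the same standard labelings, with the same powers of $q$ and $t$, of fundamental quasisymmetric functions. The two descent sets are complementary. Since $W$ is symmetric, $\omega_X$ exchanges the two series.
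\end{proof}

\part{Coherent side}

\section{Hodge characters of character $D$-modules}\label{sec:hodge}

In this section $l=rn$, $G=\GL_l(\C)$ and $\fg=\mathfrak{gl}_l$. Recall that $h=qt$.

\subsection{Characters and direct images}
We use mixed Hodge modules \cite{Sa} with complex coefficients; all that occur are summands of rational ones. Filtrations are those of left $D$-modules. Thus a variation of type $(p,p)$ begins in Hodge degree $-p$, and a closed embedding raises Hodge degrees by its codimension.

Our modules on $\fg$ are equivariant for $\SL_l$, with center acting by $\zeta\mapsto\zeta^{rm}$, and for a finite cover of the group of dilations. We extend the action to $G$ by letting every scalar $\zeta$ act as $\zeta^{rm}$. Equivalently, we add $\frac mn\tr$ to the action of $\fg$ by vector fields. The Euler operator is $\sum_j(x_j\partial_j+\frac12)$, summed over linear coordinates. Let $\ch\Mcal$ be the character of the diagonal torus on $\gr^F\Gamma(\fg,\Mcal)$, with $q$ recording the Euler degree and $h$ the Hodge degree. Coordinates have weight $q$ and derivatives have weight $t$, so $\ch\Mcal$ is the expansion of a rational function. For a complex, $\ch$ is the alternating sum over its cohomology modules.

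Three modules on a line of torus weight $\alpha$, with coordinate $x$, will suffice. They are $\Ocal$, the delta module $\Bcal$ at the origin, and, for rational $\beta\in(-1,0]$, the extension by zero $\Jcal_\beta$ of the type $(0,0)$ variation $\Ocal x^\beta$ on $\C^*$. The Hodge filtration on $\Jcal_\beta=D/D(x\partial-\beta)$ is the order filtration \cite[\S3]{Sa}. So $\gr^F\Jcal_\beta$ has the basis $x^k\cdot x^\beta$ ($k\geq0$), $\partial^k\cdot x^\beta$ ($k\geq1$). Summing geometric series gives
\begin{equation}\label{eq:lines}
\ch\Ocal=\frac{q^{1/2}}{1-q/\alpha},\qquad
\ch\Bcal=\frac{q^{1/2}\,t\alpha}{1-t\alpha},\qquad
\ch\Jcal_\beta=\Bigl(\frac q\alpha\Bigr)^{\beta}\,\frac{1-h^{-1}}{1-\alpha/q}\,\ch\Bcal.
\end{equation}

Let $P\subset G$ be a block lower triangular subgroup, with Weyl group $W_P$ and Lie algebra $\mathfrak p$. The weights of $\fg/\mathfrak p$ have the form $z_i/z_j$ with $i<j$. A module $\Mcal$ on $\fg$ as above, but equivariant only for $P\cap\SL_l$, defines a module on $G\times^P\fg\cong G/P\times\fg$. Let $\Av(\Mcal)$ be its direct image on $\fg$.

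\begin{lem}\label{lem:push}
$\displaystyle\ch\Av(\Mcal)=\sum_{w\in S_l/W_P}w\Bigl(\ch\Mcal\prod_{\alpha\in\fg/\mathfrak p}\frac{(h\alpha)^{-1}-1}{1-\alpha^{-1}}\Bigr)$.
\end{lem}
\begin{proof}
The direct image is computed by the relative de Rham complex. Its $k$th filtered piece has the term $\Omega^j_{G/P}\otimes F_{k+j}$ in degree $j-\dim G/P$. By Saito's strictness theorem for projective morphisms \cite[Theorem 2.14]{Sa}, we may pass to the associated graded before taking cohomology. In each bidegree we then have a finite complex of homogeneous vector bundles. Their fibers at the base point have total alternating character $\ch\Mcal\prod_\alpha((h\alpha)^{-1}-1)$. Apply the localization formula on $G/P$.
\end{proof}

Suppose that $\Mcal$ has exterior factors $\Bcal$ on the root line $\alpha$ and $\Ocal$ on the root line $\alpha^{-1}$. Then the total contribution of $\alpha$ to Lemma \ref{lem:push} is the shuffle kernel:
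\begin{equation}\label{eq:gamma}
\frac{q^{1/2}\,t\alpha}{1-t\alpha}\cdot\frac{q^{1/2}}{1-q\alpha}\cdot\frac{(h\alpha)^{-1}-1}{1-\alpha^{-1}}=\Gamma(\alpha).
\end{equation}
Parabolic induction consists in putting $\Ocal$ on the entries below the diagonal blocks, putting $\Bcal$ on those above, and applying $\Av$. Therefore
\begin{equation}\label{eq:ind}
\ch\Ind(\Mcal'\boxtimes\Mcal'')=\ch\Mcal'*\ch\Mcal''.
\end{equation}

\subsection{Induced cuspidal $D$-modules}
Let $\fg^\circ\subset\fg$ consist of the matrices with $r$ distinct eigenvalues, each having a single Jordan block of size $n$. It has dimension $l^2-l+r$. The $S_r$-cover ordering the eigenvalues attaches a local system $\underline V_\tau$ on $\fg^\circ$ to each irreducible $S_r$-module $V_\tau$.

For $r=1$, let $\wt\Nbb_1$ be the minimal extension of the $\SL_n$-equivariant rank one variation of type $(0,0)$ on $\fg^\circ$ with central character $\zeta\mapsto\zeta^m$. In general, put $\wt\Nbb_r=\Ind(\wt\Nbb_1^{\boxtimes r})$. The following is Lusztig's generalized Springer correspondence for $\SL_l$.

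\begin{thm}[\cite{Lu1,LS,Lu2}]\label{thm:lusztig}
The group $S_r$ acts on $\wt\Nbb_r$, and $\wt\Nbb_r=\bigoplus_{\tau\vdash r}V_\tau\otimes\Nbb_\tau$, with the following properties.
\begin{enumerate}
\item $\Nbb_\tau$ is the minimal extension of $\Ebb\otimes\underline V_\tau$, where $\Ebb$ has rank one and does not depend on $\tau$.
\item $\Ind(\Nbb_\lambda\boxtimes\Nbb_\nu)=\bigoplus_\tau\Nbb_\tau^{\oplus c_{\lambda\nu}^\tau}$, where $s_\lambda s_\nu=\sum c_{\lambda\nu}^\tau s_\tau$.
\item The Fourier transforms of the $D$-modules $\Nbb_\tau$ are exactly the simple $\SL_l$-equivariant modules on the nilpotent cone with central character $\zeta\mapsto\zeta^{rm}$. The support of the transform of $\Nbb_\tau$ is the closure of the orbit of Jordan type $n\tau^t$.
\end{enumerate}
\end{thm}

Part (3) fixes the sign twist in the $S_r$-action, in agreement with \cite[\S6]{BHM}. Over $\fg^\circ$, induction is pushforward along a finite \'etale cover. So all the variations in (1) and (2) have type $(0,0)$, and these two statements hold for Hodge modules.

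\subsection{Matrices with a cyclic line}
Let $B\subset G$ be the lower triangular Borel subgroup. It preserves
\[
\mathfrak v=\{x\in\fg:\ x_{ij}=0\text{ for }j>i+1,\ \ x_{i,i+1}\neq0\text{ for }1\leq i<l\}
\]
and acts on the entries $x_{i,i+1}$ through its torus. Put $\beta_i=im/n-\lceil im/n\rceil$. The formal product $\prod_{i<l}x_{i,i+1}^{\beta_i}$ has weight
\begin{equation}\label{eq:weight}
(z_1\cdots z_l)^{m/n}\prod_{i<l}(z_{i+1}/z_i)^{\beta_i}=z^b,\qquad b_i=\lceil im/n\rceil-\lceil(i-1)m/n\rceil.
\end{equation}
This weight is integral of degree $rm$. So the product generates a $(B\cap\SL_l)$-equivariant variation of type $(0,0)$ on $\mathfrak v$ with the required central character.

\begin{defn}
Let $\Mcal_r$ be the extension by zero of this variation to $\fg$, and put $\Kcal_r=\Av(\Mcal_r)$.
\end{defn}

We compute $\ch\Kcal_r$ in two ways. The module $\Mcal_r$ is the exterior product of $\Ocal$ on the entries with $j\leq i$, of $\Jcal_{\beta_i}$ on the entries $(i,i+1)$, and of $\Bcal$ on the others. Also $\sum\beta_i=-(l-r)/2$. Lemma \ref{lem:push}, with \eqref{eq:lines}, \eqref{eq:gamma} and \eqref{eq:weight}, and then Lemma \ref{lem:rotate}, give
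\begin{equation}\label{eq:K}
\ch\Kcal_r=q^{r/2}\,\frac{(1-h^{-1})^{l-1}}{(1-q)^l}\,D_r^{n,m}(q^{-1})=\frac{q^{r/2}}{1-h^{-1}}\sh\bigl(e_{r,1/h}^{n,m}\bigr).
\end{equation}
The second computation identifies the cohomology of $\Kcal_r$. The Tate twist $(-1)$ multiplies characters by $h^{-1}$.

\begin{prop}\label{prop:hooks}
We have $\Hcal^i\Kcal_r\cong\Nbb_{(i+1,1^{r-1-i})}(r-l-i)$ for $0\leq i<r$, and $\Hcal^i\Kcal_r=0$ for other $i$.
\end{prop}
\begin{proof}
First forget the Hodge structures. The Fourier transform of $\Mcal_r$ is supported on the nilradical of $\operatorname{Lie}B$, and it is a rank one connection on the regular elements of the nilradical. Fourier transform commutes with $\Av$. So the transform of $\Kcal_r$ is a direct image along the Springer resolution, which is an isomorphism over the regular orbit. By Theorem \ref{thm:lusztig}(3), every composition factor of $\Hcal^i\Kcal_r$ is some $\Nbb_\tau$, and $\Nbb_{(1^r)}$ occurs in $\Hcal^0\Kcal_r$. In particular, the Hodge module $\Hcal^i\Kcal_r$ is the minimal extension of its restriction to $\fg^\circ$.

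A matrix $x$ lies in $\mathfrak v$ exactly when the last basis vector $v$ is cyclic and $v,xv,x^2v,\dots$ generate the flag fixed by $B$. Hence
\[
Z:=G\times^B\mathfrak v=\{(x,\C v)\in\fg\times\mathbb P^{l-1}:\ \C[x]v=\C^l\}.
\]
So $\Kcal_r=p_!\mathbb V[l^2+l-1]$, where $p\colon Z\to\fg$ is the projection and $\mathbb V$ has rank one and type $(0,0)$. Over $\fg^\circ$, the map $p$ is a fiber bundle. Its fiber at $x$ is the complement in $\mathbb P^{l-1}$ of the $r$ independent hyperplanes $\operatorname{im}(x-a)$, one for each eigenvalue $a$. This is $(\C^*)^{r-1}\times\C^{l-r}$. Residues identify its $H^1$ with the reflection representation of $S_r$. By Poincar\'e duality, $H_c^{2(l-1)-k}$ is the $k$th exterior power $V_{(r-k,1^k)}$, of type $(l-1-k,l-1-k)$.

A nontrivial rank one local system on such a fiber has no compactly supported cohomology, whereas $\Kcal_r|_{\fg^\circ}\neq0$. So $\mathbb V$ is trivial on the fibers, and over $\fg^\circ$ it equals $p^*\Ebb'$ with $\Ebb'$ of type $(0,0)$. By base change and the projection formula, taking $k=r-1-i$,
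\[
\Hcal^i\Kcal_r|_{\fg^\circ}=R^{\,i+2l-1-r}p_!\mathbb V|_{\fg^\circ}=\Ebb'\otimes\underline V_{(i+1,1^{r-1-i})}(r-l-i)
\]
for $0\leq i<r$, and the restriction vanishes for other $i$. For $i=0$ it has rank one and contains $\Ebb\otimes\underline V_{(1^r)}$ as a composition factor. Hence $\Ebb'\cong\Ebb$.
\end{proof}

\begin{thm}\label{thm:hodge}
For every $\tau\vdash r$, we have $\ch\Nbb_\tau=q^{r/2}h^{r(n-1)}\sh(s_\tau^{n,m})$.
\end{thm}
\begin{proof}
Define a $\Bbbk$-linear map $\Psi\colon\Lambda\to\Scal[q^{1/2}]$ by $\Psi(1)=1$ and $\Psi(s_\tau)=q^{-r/2}h^{-r(n-1)}\ch\Nbb_\tau$ for $\tau\vdash r$. It is an algebra homomorphism, by \eqref{eq:ind} and Theorem \ref{thm:lusztig}(2). Proposition \ref{prop:hooks} and \eqref{eq:sym} give
\[
\ch\Kcal_r=q^{r/2}\sum_{i=0}^{r-1}(-h^{-1})^i\,\Psi\bigl(s_{(i+1,1^{r-1-i})}\bigr)=\frac{q^{r/2}}{1-h^{-1}}\Psi(e_{r,1/h}).
\]
By \eqref{eq:K}, the homomorphisms $\Psi$ and $f\mapsto\sh(f^{n,m})$ agree on the generators $e_{r,1/h}$ of $\Lambda$.
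\end{proof}

\section{Cherednik algebras and Hilbert schemes}\label{sec:hilb}

Along $\mathfrak{gl}_N=\mathfrak{sl}_N\oplus\C$ we have $\wt\Nbb_d=\Nbb_{M,N}\boxtimes\Ocal_\C$, where $\Nbb_{M,N}$ is the character $D$-module of \cite{BHM}. Its normalized Hodge filtration is $F^0_j=F_{j+N-d}$. Let $S_{M,N}$ be the associated graded of $\Gamma(\mathfrak{sl}_N,\Nbb_{M,N})$ for $F^0$. Since $\ch\Ocal_\C=q^{1/2}/(1-q)$, Theorem \ref{thm:hodge} gives
\begin{equation}\label{eq:S}
\ch S_{M,N}=q^{(d-1)/2}(1-q)\sum_{\tau\vdash d}\sh(s_\tau^{n,m})\,s_\tau(Y),
\end{equation}
where $q$ and $h$ record the Euler and $F^0$ degrees.

\subsection{Modules of minimal support}
Let $\Lrm_{M/N}(\lambda)$ be the simple module of lowest weight $\lambda\vdash N$ over the rational Cherednik algebra of $S_N$ and its reflection representation, at parameter $M/N$. Put $\Lrm_{M,N}=\bigoplus_{\tau\vdash d}V_{\tau^t}\otimes\Lrm_{M/N}(n\tau)$. By Theorem \ref{thm:lusztig}(3), the construction of Calaque, Enriquez and Etingof (\cite[\S9]{CEE}, \cite[\S7]{EGL}) gives an $S_M\times S_d$-equivariant isomorphism
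\[
\Lrm_{N,M}\cong\operatorname{Hom}_{\SL_N}\bigl((\C^N)^{\otimes M},\Gamma(\mathfrak{sl}_N,\Nbb_{M,N})\bigr)
\]
that respects the Euler gradings. The filtration $F^0$ on $\Lrm_{N,M}$ is defined by this isomorphism, and $\gr^0$ denotes its associated graded.

\begin{thm}\label{thm:cherednik}
Identity \eqref{eq:main-cher} holds.
\end{thm}
\begin{proof}
By Schur--Weyl duality, the Frobenius character of $\gr^0\Lrm_{N,M}$ is the polynomial part of \eqref{eq:S}. By Theorem \ref{thm:eha}(2), this is $q^{(d-1)/2}(1-q)\bR_{N,M}$. Now interchange $M$ and $N$.
\end{proof}

\subsection{Sheaves on the Hilbert scheme}
The Hilbert scheme of $N$ points in $\C^2$ is the quotient by $\GL_N$ of the scheme of triples $(x,y,v)\in\mathfrak{gl}_N^2\times\C^N$ with $[x,y]=0$ and $\C[x,y]v=\C^N$. Give the entries of $x$ and $y$ the weights $q$ and $t$. Let $S$ be a finitely generated, bigraded, $\GL_N$-equivariant module over $\C[\mathfrak{gl}_N^2]/([x,y])$. Its pullback to the scheme of triples descends to a $(\C^*)^2$-equivariant coherent sheaf $\Fcal(S)$ on the Hilbert scheme.

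The next lemma is a form of the Schiffmann--Vasserot description of the action of $\Ecal$ \cite{SV}. We include a proof, which uses only the character of $S$. Let $B_\lambda$ be the alphabet of weights $\square=q^{i-1}t^{j-1}$ of the boxes of $\lambda$, and let $\Omega=\sum_kh_k$. Write $e_1\wt H_\mu=\sum_\lambda d_{\lambda\mu}\wt H_\lambda$ for the modified Macdonald polynomials. We use Macdonald's Pieri rule in the form \cite{GHXZ}
\begin{equation}\label{eq:pieri}
\Omega\Bigl[\frac{1-(1-q)(1-t)B_\mu}{z}\Bigr]=\sum_{\lambda=\mu+\square}\frac{\square\cdot d_{\lambda\mu}}{1-\square/z}.
\end{equation}

\begin{lem}\label{lem:hilb}
If $S$ has character $\sh(\zeta)$ with $\zeta\in\Ecal^+$, then $\ch R\Gamma(\Pcal^\vee\otimes\Fcal(S))=\omega_X(\zeta^\dagger\cdot1)$.
\end{lem}
\begin{proof}
Let $c_\lambda\in\Bbbk$ be the contribution of $\Fcal(S)$ to the localization formula at the monomial ideal $\lambda\vdash N$. By \cite{Hai}, the fiber of $\Pcal^\vee$ there has character $\wt H_\lambda(X;q^{-1},t^{-1})=\omega_X\nabla^{-1}\wt H_\lambda$. Write $\nabla(\zeta^\dagger\cdot1)=\sum c'_\lambda\wt H_\lambda$. We must show that $c_\lambda=c'_\lambda$. Symmetric polynomials separate the alphabets $B_\lambda$. So it suffices to prove
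\begin{equation}\label{eq:moments}
\sum_\lambda c_\lambda\,\phi(B_\lambda)=\int\phi\,\sh(\zeta)\,\Omega[z_1^{-1}+\dots+z_N^{-1}]=\sum_\lambda c'_\lambda\,\phi(B_\lambda)
\end{equation}
when $\phi$ is the character of $W\otimes\det^k$, for any given polynomial representation $W$ and $k\gg0$.

The Hilbert scheme is the GIT quotient, with respect to $\det$, of the scheme of all commuting triples, and it is projective over an affine scheme. By Serre's theorem, for $k\gg0$ the sheaf $\Fcal(S\otimes W\otimes\det^k)$ has no higher cohomology, and its sections are $(S\otimes\C[\C^N]\otimes W\otimes\det^k)^{\GL_N}$. The tautological bundle has weights $B_\lambda$ at $\lambda$. This proves the first equality.

The second is linear in $\zeta$, so take $\zeta=Q_{1,a_1}\cdots Q_{1,a_N}$. By \eqref{eq:weyl}, the middle term of \eqref{eq:moments} is
\[
\oint_{|z_1|=\dots=|z_N|=2}\phi(z)\prod_{j=1}^Nz_j^{a_j}\,\Omega\Bigl[\frac{1-(1-q)(1-t)(z_1+\dots+z_{j-1})}{z_j}\Bigr]\frac{dz_j}{2\pi iz_j}.
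\]
Integrate over $z_1,z_2,\dots$ in this order. For $k\gg0$, the only poles in $|z_j|<2$ come from the $j$th factor $\Omega$. By \eqref{eq:pieri}, each integration adds one box. The result is the sum of
\[
\phi(B_{\lambda^N})\prod_j\square_j^{\,a_j+1}d_{\lambda^j\lambda^{j-1}}
\]
over all chains $\emptyset=\lambda^0\subset\dots\subset\lambda^N$ with $\lambda^j=\lambda^{j-1}+\square_j$. This is the right side of \eqref{eq:moments}, because $\zeta^\dagger=Q_{a_N,1}\cdots Q_{a_1,1}$ and $Q_{a,1}$ acts as $\nabla^ae_1\nabla^{-a}$.
\end{proof}

The module $S_{M,N}$ over $\C[T^*\mathfrak{sl}_N]=\C[\mathfrak{sl}_N^2]$ is killed by the entries of $[x,y]$, because $\mathfrak{sl}_N$ preserves the Hodge filtration. Give bidegree $(i,j)$ to the vectors of $F^0$-degree $j$ and Euler degree $i-j-(N-d)+\frac{d-1}2$. By definition $\Fcal_{M,N}=\Fcal(S_{M,N})$. It is a sheaf on the closed subscheme $\Hilb^N$ where $\tr x=\tr y=0$.

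\begin{rem}
This is the linearization of \cite[\S8]{BHM}. There $\Nbb_{M,N}$ is presented as a direct image from the flag variety, and the generator of the top de Rham term is placed in bidegree $(0,0)$. By \eqref{eq:lines}, that generator has $F^0$-degree $0$ and Euler degree $-(N-d)+\frac{d-1}2$.
\end{rem}

\begin{thm}\label{thm:hilb}
Identity \eqref{eq:main-hilb} holds.
\end{thm}
\begin{proof}
The change of grading multiplies \eqref{eq:S} by $q^{N-d-(d-1)/2}$. So $\operatorname{Hom}_{S_d}(V_\tau,S_{M,N})$ has character $\sh(\zeta)$ for $\zeta=q^{N-d}(1-q)s_\tau^{n,m}$. Apply Lemma \ref{lem:hilb} with $(s_\tau^{n,m})^\dagger=s_\tau^{m,n}$, multiply by $s_\tau(Y)$, and sum over $\tau\vdash d$.
\end{proof}

\subsection{Comparison of the joint characters}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Theorems \ref{thm:asf}, \ref{thm:cherednik} and \ref{thm:hilb} with Proposition \ref{prop:wilson}.
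\end{proof}

Replacing $t$ by $t^{-1}$ puts the result in the form of \cite[Theorem 9.7]{BHM}:
\begin{align*}
t^{-\delta_{M,N}}\Frob_{S_N\times S_d}\bigl(\gr_FH_*^{BM}(\Fl_\gamma^+)\bigr)
&=\omega_X\omega_Y\bigl(h_d[(t-1)X^{m,n}Y]\cdot1\bigr)\Big|_{t\mapsto t^{-1}}\\
&=\frac{q^{-(d-1)/2}}{1-q}\,\omega_Y\ch\bigl(\gr^0\Lrm_{M,N}\bigr)(X,Y;q,q/t)\\
&=\frac{q^{d-N}}{1-q}\,\omega_Y\ch R\Gamma\bigl(\Hilb^N,\Pcal^\vee\otimes\Fcal_{M,N}\bigr)\Big|_{t\mapsto t^{-1}}.
\end{align*}

\end{document}
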